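# Giroux torsion and the contact invariant: a proof by filling in

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that Giroux torsion forces the Heegaard Floer contact invariant over ℤ to vanish, for closed and for balanced sutured 3-manifolds. A thin toric layer and the same layer with an extra full twist have their invariants in one cyclic group. Filling in both boundary tori turns the first layer into the standard S¹×S² and the second into an overtwisted manifold, and the theorem follows. An independent final section gives short proofs of the related theorems of Massot and Mathews on Σ×S¹.

## 1. Introduction

Contact structures are cooriented. Floer groups have ℤ coefficients, with the conventions of [HKM2], and contact invariants are defined up to sign. Put T² = (ℝ/2πℤ)², and give T²×ℝ the contact structure

$$\eta=\ker(\cos\theta\,dx+\sin\theta\,dy).$$

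A contact manifold has *Giroux torsion* (2π-torsion) if (T²×[0,2π], η) embeds in it.

**Theorem A** ([Mat1, Theorem 1.1]). *Let ξ be a contact structure with Giroux torsion on a closed 3-manifold M, or on a balanced sutured 3-manifold (M,Γ). Then c(ξ) = 0 in $\widehat{HF}(-M)$, respectively in SFH(−M,−Γ).*

### Known proofs

Ghiggini conjectured the theorem [Gh], and special cases appear in [Gh, LS].

The first proof, and the simplest I know of, is due to Ghiggini, Honda and Van Horn-Morris [GHV]. They observe that a basic slice and its fully twisted version have invariants in the same rank-one summand. They then perform contact (+1)-surgery on a Legendrian ruling curve. Their argument needs:

- the naturality of the invariant under surgery;
- an identification of the surgered manifold, and Juhász's connected sum formula;
- an embedding of the basic slice in S³ taking the ruling curve to the unknot with tb = −1;
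- Honda's classification results for tight structures on T²×I.

Massot [Mas] and Mathews [Mat1] gave proofs that combine the gluing theorem of [HKM2] with bypass relations, calculations for S¹-invariant structures, and the classification on T²×I. Juhász and Kang [JK] obtain vanishing from an explicit chain-level calculation that also bounds the spectral order; see also [OR]. Ghiggini and Honda [GH] use the rank-one summand and the gluing theorem to treat twisted coefficients, but they quote [GHV] for the vanishing over ℤ.

### What is new

The theorems here are known, and the contribution is the proofs. For Theorem A we keep the rank-one observation of [GHV] and replace the whole surgery argument. The new point is that **the gluing map for the inclusion of a thin toric layer in S¹×S² is injective on that summand and visibly kills the twisted layer.**

None of the four ingredients listed above is needed, and there are no bypasses or sign calculations. The only Floer calculation uses a Heegaard diagram with four generators, and we do not need its differential. Like Massot and Mathews, we use the general gluing theorem. It replaces both the surgery map and the restriction theorem used in [GHV].

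Section 2 is the complete proof of Theorem A. Section 3, which is independent of it, reproves the other theorems in the introduction of [Mat1].

## 2. Proof of Theorem A

We use three general facts, none of which concerns torsion. As usual, a closed manifold is regarded as sutured by deleting a Darboux ball.

**(F1)** [J, HKM1, OS] The group SFH(−M,−Γ) splits over relative Spinᶜ structures. The invariant c(ξ) lies in a summand determined by the homotopy class of the plane field ξ rel boundary. It vanishes if ξ is overtwisted.

**(F2)** [OS, HKM2] The invariant c₀ of the standard tight S¹×S² is a member of a basis of $\widehat{HF}(-S^1\times S^2)\cong\mathbb Z^2$.

**(F3)** [HKM2, Theorem 1.1] Let (N,Γ′) be a balanced sutured manifold in the interior of (M,Γ). Let ζ be a contact structure on M∖int N with convex boundary and dividing set Γ∪Γ′. Then there is a homomorphism Φ: SFH(−N,−Γ′) → SFH(−M,−Γ) such that

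$$\Phi(c(\xi'))=\pm c(\xi'\cup\zeta)$$

for every contact structure ξ′ on N that matches ζ along ∂N.

In [HKM2], the target has an extra tensor factor ℤ², and the formula an extra factor c₀, for each component of M∖int N that misses ∂M. We remove these factors with a homomorphism ℤ² → ℤ sending c₀ to 1.

### Step 1. Two layers

Take an embedding of (T²×[0,2π], η) in M. We may assume that it preserves coorientations, by composing with (x,y) ↦ (−x,−y) if necessary. We may also assume that it misses ∂M, by flowing inward along a contact vector field transverse to ∂M. By the Gray–Moser argument, it extends to a contact embedding of T²×(−ε, 2π+ε) for some ε > 0.

Choose an integer n ≥ 1 with a := arctan(1/n) < ε. The tori θ = 0 and θ = a have linear characteristic foliations, in the directions (0,1) and (1,−n). These two vectors form a basis of ℤ². Perturb the tori slightly to convex tori T₀ and T₁, each with two dividing curves in the corresponding direction.

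This standard perturbation can be written down. After an integral linear change of (x,y), either torus is {p = 0} in the model ker(dx + p dy). The contact vector field −cos x ∂ₓ + p sin x ∂ₚ is transverse to the graph p = δ sin x for every δ > 0, with dividing set {cos x = 0}.

Let N₀ be the region between T₀ and T₁. Let N₁ be the region between T₀ and the translate of T₁ by θ ↦ θ+2π. For small perturbations, N₁ embeds in M. By (F3), **it suffices to prove that c(N₁) = 0.**

### Step 2. Both invariants lie in one cyclic group

Identify N₁ with N₀ by a diffeomorphism that changes only θ, is the identity near T₀, and is a translation near the other end. We obtain one sutured manifold (N,Γ′) with two contact forms α₀ and α₁. They agree near ∂N, and neither has a dθ term.

Choose a function ρ that vanishes near ∂N and is positive wherever α₀ ≠ α₁. The forms

$$(1-s)\alpha_0+s\alpha_1+s(1-s)\rho\,d\theta,\qquad 0\le s\le1,$$

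are nowhere zero, so the two plane fields are homotopic rel boundary. By (F1), c(N₀) and c(N₁) lie in the same Spinᶜ summand G.

The group G is cyclic. This is in [HKM1, §5, Example 4], and here is the verification. The two suture directions form a basis of H₁(T²), so (−N,−Γ′) is the exterior of the Hopf link with two meridional sutures on each boundary torus. Its two-bridge Heegaard diagram is a sphere carrying two ellipses α and β that cross at four points, with a hole in each of the four bigons. The periodic domains are the multiples of the difference of the two quadrilaterals, so the diagram is admissible.

The Spinᶜ structures of the two corners of a bigon differ by the class in H₁(N) of the boundary of that bigon [J, §4]. Going around the diagram, these classes are alternately ±μ₁ and ±μ₂, where the meridians μ₁, μ₂ form a basis of H₁(N). Any two generators therefore differ by ±μ₁, ±μ₂ or ±μ₁±μ₂. None of these classes is zero, so each Spinᶜ structure has at most one generator.

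### Step 3. Fill in

The standard contact structure on S¹×S² is ker(r²dx + z dy), where y ∈ S¹ and (r,x,z) are cylindrical coordinates on the unit sphere. Setting tan θ = z/r² identifies this manifold with

$$\big(T^2\times[-\tfrac\pi2,\tfrac\pi2],\ \eta\big),\quad\text{with the }x\text{-circles at both ends collapsed.}$$

It contains N₀. Let Φ: SFH(−N,−Γ′) → ℤ² be the gluing map of this inclusion. By (F2), Φ(c(N₀)) = ±c₀ has infinite order. A homomorphism from a cyclic group with infinite image is injective, so **Φ is injective on G.**

Replacing N₀ by N₁ gives

$$\big(T^2\times[-\tfrac\pi2,\tfrac{5\pi}2],\ \eta\big),\quad\text{with the }x\text{-circles at both ends collapsed.}$$

In this manifold, {y = 0, θ ≤ π/2} is an embedded disc. Along its boundary the contact planes are ker dy, which are the tangent planes of the disc. So the disc is overtwisted, and **Φ(c(N₁)) = 0** by (F1) and (F3).

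Since c(N₁) ∈ G, it follows that c(N₁) = 0. This proves Theorem A. ∎

*Remark.* With twisted coefficients, c₀ is annihilated by t−1, so the injectivity in Step 3 fails. This agrees with [GH], where a full twist is shown to multiply the twisted invariant by t−1.

## 3. The companion theorems on Σ×S¹

Let Σ be a compact oriented surface without closed components. Let F be a finite set of marked points that meets every boundary circle and cuts ∂Σ into alternately signed arcs. A *dividing set* is a properly embedded 1-manifold Γ with ∂Γ = F that cuts Σ into signed *regions*. The signs must agree with those on ∂Σ and change across Γ.

A dividing set determines an S¹-invariant contact structure, and hence an invariant

$$c(\Gamma)\in V(\Sigma):=SFH(-\Sigma\times S^1,-F\times S^1).$$

A region is *isolated* if it misses ∂Σ.

**Theorem B** ([Mas]; [Mat1, Theorem 1.2]). *If Γ has an isolated region, then c(Γ) = 0. Otherwise c(Γ) is primitive.*

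The second assertion, and the first modulo 2, are due to [HKM2]. Along the way we compute all the invariants on the annulus and the punctured torus with two marked points per boundary circle.

We use the following basic properties; see [HKM2, §7], [Mas, §§4–5] and [Mat2].

**(T1)** V and c take disjoint unions to tensor products. Gluing parts of ∂Σ together induces a homomorphism that respects invariants up to sign. So does embedding Σ in a larger surface with a fixed dividing set on the complement. In particular, so does a diffeomorphism fixing ∂Σ.

**(T2)** If Γ contains a contractible loop, then c(Γ) = 0. For a disc with two marked points, V = ℤ, generated by the invariant of the single chord.

**(T3)** Gluing two boundary intervals with one marked point each induces an isomorphism.

**(T4)** Let H be the disc with marked points 1,…,6 in cyclic order. Its five chord diagrams are

$$D_1=\{14,23,56\},\qquad D_2=\{25,34,61\},\qquad D_3=\{36,45,12\},$$

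and the diagrams D₊ and D₋ that cut off three positive or three negative half-discs. Their invariants have representatives such that d₋, d₁, d₂, d₊ is a basis of V(H) and d₃ = d₁+d₂.

Three dividing sets form a *bypass triple* if they agree outside a disc and equal D₁, D₂, D₃ inside it. By (T1) and (T4), each of their invariants is a signed sum of the other two.

The filling map in §3.1 also appears in [Mat1], and the reduction to annuli and punctured tori in §3.3 follows Massot. The saving over [Mat1] is that we need only the three-chord diagrams in (T4). There are no five- or seven-chord expansions and no coherent choices of signs for gluing maps.

### 3.1 The annulus

Glue H to itself along intervals around the points 1 and 4. This gives an annulus A, on which the five diagrams become the following.

- D₊ and D₋ become P₊ and P₋. Each has one boundary-parallel arc at each end, and both arcs cut off half-discs of the indicated sign.
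- D₁ becomes K. It consists of the core and one boundary-parallel arc at each end. Its two half-discs have opposite signs.
- D₂ and D₃ become pairs of spanning arcs L₀ and L₁ = τL₀, where τ is a Dehn twist about the core. The handedness of τ will not matter.

Put Lₙ = τⁿL₀, and choose product coordinates in which L₀ consists of two antipodal vertical arcs. Rotation of A by a half-turn preserves each Lₙ. It carries K to the dividing set K′ whose half-discs have the reverse signs. Since τ fixes K and K′, both (K, Lₙ, Lₙ₊₁) and (K′, Lₙ, Lₙ₊₁) are bypass triples for every n.

Fill in one end of A with a disc containing one chord. This gives a homomorphism f: V(A) → ℤ. It sends each c(Lₙ) to ±1, and it kills the invariant of any dividing set containing the core. Choose the representative ℓₙ of c(Lₙ) with f(ℓₙ) = 1. Applying f to the bypass relations determines their signs:

$$c(K)=\pm(\ell_{n+1}-\ell_n)=\pm c(K')\qquad\text{for all }n.\tag{1}$$

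**Lemma 1.** *A dividing set on A consisting of two core circles and two boundary-parallel arcs has zero invariant.*

*Proof.* Its two half-discs have the same sign, say positive. It is obtained by stacking P₊ with whichever of K, K′ has its negative half-disc on the common circle. By (1) and (T1), using the other one of K, K′ gives the same invariant up to sign. But then two positive half-discs join, and their arcs form a contractible loop. ∎

**Lemma 2.** *Put k = ℓ₁−ℓ₀. Then ℓₙ = ℓ₀+nk for all n.*

*Proof.* Stacking gives a bilinear product on V(A) with ℓᵢℓⱼ = ±ℓᵢ₊ⱼ, where the sign is f(ℓᵢℓⱼ). Since f kills any stack containing K, equation (1) shows that this sign is independent of i and j. Stacking K and K′ creates a contractible loop. Hence

$$0=(\ell_1-\ell_0)(\ell_{n+1}-\ell_n)=\pm(\ell_{n+2}-2\ell_{n+1}+\ell_n),$$

so ℓₙ₊₁−ℓₙ is independent of n. ∎

### 3.2 The punctured torus

Now glue at the points 2 and 5 as well. This gives a punctured torus T with two marked points. We keep the names Dᵢ and dᵢ for their images. By (T3), d₋, d₁, d₂, d₊ is a basis of V(T).

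Each of D₊, D₋ becomes a single boundary-parallel arc. For i = 1,2,3, the diagram Dᵢ becomes an arc together with a nonseparating loop λᵢ. Orient these loops so that λ₁, λ₂ is a basis of H₁(T) and λ₃ = λ₁+λ₂. Identify H₁(T) with the span of d₁ and d₂ by λᵢ ↦ dᵢ.

**Lemma 3.** *If Γ ⊂ T consists of an arc and a nonseparating loop λ, then c(Γ) = ±[λ].*

*Proof.* The gluing map V(A) → V(T) sends k, ℓ₀, ℓ₀+k to ±d₁, ±d₂, ±(d₁+d₂). By linearity the three signs agree. Lemma 2 then gives c(τⁿD₂) = ±(d₂+nd₁).

The endomorphism of V(T) induced by τⁿ therefore sends d₁, d₂, d₁+d₂ to

$$\pm d_1,\qquad \pm(d_2+nd_1),\qquad \pm(d_2+(n+1)d_1).$$

Again the three signs agree. So on the span of d₁ and d₂, powers of the twist about λ₁ act as they do on H₁(T), up to an overall sign. Performing the two gluings in the other order gives the same statement for λ₂.

These two twists generate the mapping class group of T rel boundary. That group acts transitively on the dividing sets in question, since each of them cuts T into one positive and one negative annulus. The lemma holds for D₁, so it holds for all of them. ∎

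### 3.3 Proof of Theorem B

Let R be an isolated region. Call a circle C ⊂ ∂R *free* if the region on its other side borders a component of Γ∖∂R. Some circle is free, since otherwise R and its neighbours would form a closed component of Σ.

**The splitting move.** Let b ⊂ R be a properly embedded arc with both ends on a free circle C. Cutting R along b turns C into two circles C′ and C″. Extend one end of b across the neighbouring region to Γ∖∂R. A thin neighbourhood of the extended arc meets Γ in three parallel strands, so it defines a bypass triple (Γ, Γ′, Γ″).

In Γ′ the two strands of C are joined on one side of b, forming C′. In Γ″ they are joined on the other side, forming C″. In particular, if b separates R, then one piece is an isolated region of Γ′ and the other is an isolated region of Γ″.

We prove that c(Γ) = 0 in three stages.

**(i) ∂R is connected.** We induct on the genus of R. Genus zero is (T2).

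Suppose R has genus one. Take a neighbourhood of the union of R and an arc joining it to Γ∖∂R across the neighbouring region. By (T1), we may replace Σ by this neighbourhood, which is a copy of T. For i = 1 or 2, choose b so that C′ and C″ are parallel to λᵢ. Each of Γ′ and Γ″ then consists of an arc and a loop parallel to λᵢ. By Lemma 3, c(Γ) ∈ ℤd₁ ∩ ℤd₂ = 0.

If R has higher genus, split it into two pieces of smaller genus, each with connected boundary.

**(ii) R is an annulus.** If one boundary circle is not free, then the region across it has that circle as its entire boundary, and (i) applies. If both circles are free, join them to Γ∖∂R by disjoint arcs across the neighbouring regions. A neighbourhood of the union of R and these arcs is the annulus of Lemma 1, so c(Γ) = 0 by (T1).

**(iii) R has m ≥ 2 boundary circles.** Split R into an annulus and a surface with m−1 boundary circles. The result follows from (i), (ii) and induction on m.

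**The non-isolating case.** Suppose Γ has no isolated region. Following [HKM2], we show by induction on b₁(Σ) that some homomorphism V(Σ) → ℤ sends c(Γ) to ±1.

If Σ is a union of discs, then Γ consists of chords. In a collar, repeatedly join two adjacent marked points that lie on different chords, until each disc has one chord. Then apply (T1) and (T2).

Otherwise there is a nonseparating arc that meets Γ exactly once, found as follows.

- If Γ has a closed component, cross it once and run to ∂Σ within the two adjacent regions.
- If it has none, extend Γ to a system of disjoint arcs cutting Σ into discs. One of these arcs is nonseparating. Take a parallel copy and slide one end past a marked point.

Cutting along this arc lowers b₁ and creates no isolated region. Property (T3) completes the induction. ∎

### 3.4 The classifications

By Theorem B, the nonzero invariants come exactly from the dividing sets without isolated regions. On A these are P₊, P₋, K, K′ and the Lₙ. On T they are the two boundary-parallel arcs and the dividing sets of Lemma 3. Combining this with (T3), (T4), equation (1) and Lemmas 2 and 3 gives the following.

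**Theorem C** ([Mat1, Theorems 1.3 and 1.4]; for the annulus see also [Mas]). *Both V(A) and V(T) are ℤ⊕ℤ²⊕ℤ, with the summands corresponding to Euler classes −2, 0, 2. Their nonzero contact invariants are exactly these.*

1. *On A, the invariants c(P₋) and c(P₊) generate the outer summands. In the basis (ℓ₀,k) of the middle summand, c(K) and c(K′) equal ±(0,1), and c(Lₙ) = ±(1,n).*
2. *On T, the invariants of the two boundary-parallel arcs generate the outer summands. An arc together with a nonseparating loop of class pλ₁+qλ₂ has invariant ±(p,q) in the basis (d₁,d₂).*

This section used only (T1)–(T4). In Mathews's axiomatic sutured TQFT, (T1)–(T3) are supplied by the axioms, and (T4) is the three-chord case of [Mat2]. So the argument also proves the axiomatic vanishing theorem [Mat1, Theorem 1.5].
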